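\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\Cc}{C_{\mathsf c}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\exend}{\hfill$\Diamond$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Pure point diffraction without translation boundedness]{Pure Point Diffraction and Almost Periodicity without Translation Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

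\begin{abstract}
Lenz, Spindeler and Strungaru characterized pure point diffraction of translation bounded measures by mean almost periodicity, and pure point diffraction with consistent phases by Besicovitch almost periodicity. We prove both characterizations for every complex Radon measure that has a diffraction along the dilates of a polytope, and along analogous windows in every $\sigma$-compact locally compact Abelian group. Polytopes are the only piecewise smooth convex bodies with this property. For balls in dimension at least three, there is even a Besicovitch almost periodic measure whose autocorrelation exists and has a nonzero, absolutely continuous Fourier transform. For positive measures, the characterizations hold along all convex bodies.
\end{abstract}

\maketitle

\section*{Introduction}

Mathematical diffraction theory, as set up by Hof \cite{Hof}, starts from a measure $\mu$ and a growing family of windows. One cuts out the part of $\mu$ in a window, computes its scattering intensity per unit volume, and passes to the limit. Lenz, Spindeler and Strungaru \cite{LSS} determined when the limit is a pure point measure. For a translation bounded $\mu$ on a $\sigma$-compact locally compact Abelian group, this happens exactly when $\mu$ is mean almost periodic. If the Bragg intensities are also required to be the squared moduli of the Fourier--Bohr coefficients, one speaks of \emph{complete point spectrum}, and the criterion becomes Besicovitch almost periodicity. Requiring this along all van Hove sequences leads to Weyl almost periodicity.

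The definition of diffraction does not involve translation boundedness, and simple models lack this property. One example is a lattice with independent Gaussian displacements \cite{AS}. Another is the comb $\sum_{n\geq1}(\sum_{m\mid n}m^{-1})\delta_n$. So we ask:

\medskip
\textbf{Question.} Do these characterizations hold for all complex Radon measures?
\medskip

The answer depends on the shape of the windows. Below, almost periodicity is understood in the square mean, see Definition~\ref{def:ap}.

\medskip
\textbf{Result 1} (Theorem~\ref{thm:main}). Let $P\subseteq\RR^d$ be an open convex polytope containing $0$. Let $\mu$ be any measure that has a diffraction along $(RP)_{R\geq1}$, for instance any measure whose autocorrelation exists. Then, the diffraction is pure point if and only if $\mu$ is mean almost periodic, and $\mu$ has complete point spectrum if and only if it is Besicovitch almost periodic. Every $\sigma$-compact locally compact Abelian group carries a van Hove family for which the same is true.

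\medskip
\textbf{Result 2} (Theorems~\ref{thm:curved} and~\ref{thm:ball}). Both equivalences fail for every convex body with piecewise $C^2$ boundary that is not a polytope. For balls in dimension $d\geq3$, they fail even among measures with an autocorrelation.

\medskip
\textbf{Result 3} (Theorem~\ref{thm:regular} and Corollary~\ref{cor:tame}). For an arbitrary convex body, and more generally for regular van Hove families, both equivalences become true once a boundary term is required to vanish. This requirement can be dropped for positive measures, in particular for all locally finite point sets, and for measures with uniformly discrete support.

\medskip
\textbf{Result 4} (Theorem~\ref{thm:weyl}). An arbitrary measure has complete point spectrum along all van Hove sequences if and only if it is translation bounded and Weyl almost periodic.
\medskip

One point is left open. Our counterexamples for general curved bodies have a diffraction in the sense of Definition~\ref{def:diff}, which asks for less than vague convergence of the autocorrelations. We obtain vague convergence only for balls with $d\geq3$. In particular, we do not know whether a counterexample with an autocorrelation exists for the planar disc.

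Let us compare with earlier work. The first theorem of \cite{LSS} extends results of Gou\'er\'e \cite{Gou} and of Baake and Moody \cite{BM}. Unbounded measures enter \cite{LSS} through $\cA$-representations, whose diffraction is defined by means of the functions $\mu*\varphi$, without cutting $\mu$. On this basis, a remark in \cite[Sect.~4.4]{LSS} indicates a version of the Besicovitch theorem for positive measures and for uniformly discrete supports. It assumes that each $\mu*\varphi$ is a Besicovitch limit of bounded uniformly continuous functions. Strungaru and Terauds \cite{ST} treat translation bounded distributions by smooth cut-offs. Maz\'a\v{c} \cite{Maz} recently developed the representation approach for these distributions, and showed that Besicovitch almost periodicity gives pure point diffraction with consistent phases there. For random unbounded measures, see \cite{LS}. In contrast, we keep Hof's sharp cut-off and deal with a single measure, without any bound on it.

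The main task is to compare cutting and then smoothing with smoothing and then cutting. We call the difference the \emph{edge}. If it is negligible, the Hilbert space arguments of \cite{LSS} apply. For polytopes, we bound the edge on average over the dilation parameter by expanding the indicator function of each half-space in a Fourier series. For curved boundaries, Fourier decay lets us build a measure that almost disappears under smoothing but has a large edge for every dilation. A related contrast between piecewise linear and curved phases is classical in connection with the Beurling--Helson theorem, see \cite{Leb}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:edge} introduces the edge. Results 3, 1, 4 and 2 are proved, in this order, in Sections~\ref{sec:regular}--\ref{sec:counter}. An appendix constructs the windows on general groups.

\section{Preliminaries: framework and notation}\label{sec:prelim}

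\subsection{The general setting}
Throughout, $G$ is a $\sigma$-compact locally compact Abelian group with dual $\widehat G$, and $|A|$ is the Haar measure of $A$. A \emph{measure} is a complex Radon measure. We write $\tau_tf=f(\cdot-t)$ and $\widetilde f(x)=\overline{f(-x)}$, and likewise for measures. In a general group, $K$ and $L$ denote compact symmetric neighbourhoods of $0$. A set $T$ is \emph{relatively dense} if $T+L=G$ for some $L$. A measure is \emph{translation bounded} if $\sup_x|\mu|(x+K)<\infty$. We set
\[
\partial^KA:=\{x\in G: x+K\text{ meets both }A\text{ and }G\setminus A\}.
\]
A \emph{van Hove family} $\cA=(A_\alpha)$, indexed by $\NN$ or by $[1,\infty)$, consists of nonempty open relatively compact sets with $|\partial^KA_\alpha|=o(|A_\alpha|)$ for all $K$, as $\alpha\to\infty$. Given $\cA$, put
\[
\mu_\alpha:=\mu|_{A_\alpha},\qquad \|v\|_\alpha:=|A_\alpha|^{-1/2}\|v\|_{L^2(G)},\qquad
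\|f\|_\cA:=\limsup_\alpha\|1_{A_\alpha}f\|_\alpha .
\]
The last expression is the Besicovitch $2$-seminorm. By a \emph{convex body} we mean a bounded open convex set $\Omega\subseteq\RR^d$ with $0\in\Omega$. In $(R\Omega)_{R\geq1}$, the parameter is always real.

\subsection{Diffraction and almost periodicity}
The \emph{autocorrelation} $\gamma$ of $\mu$ is the vague limit of $\gamma_\alpha:=|A_\alpha|^{-1}\mu_\alpha*\widetilde{\mu_\alpha}$, if this limit exists.

\begin{definition}[Diffraction and complete point spectrum]\label{def:diff}
A positive measure $\sigma$ on $\widehat G$ is the \emph{diffraction} of $\mu$ along $\cA$ if
\[
q(\varphi)^2:=\int|\widehat\varphi|^2\dd\sigma=\lim_\alpha\|\mu_\alpha*\varphi\|_\alpha^2<\infty\qquad\text{for all }\varphi\in\Cc(G).
\]
We say that $\mu$ has \emph{complete point spectrum} along $\cA$ if
\begin{itemize}
\item[(P1)] $\mu$ has a diffraction $\sigma$, and $\sigma$ is pure point;
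\item[(P2)] $a_\chi:=\lim_\alpha|A_\alpha|^{-1}\int_{A_\alpha}\overline\chi\dd\mu$ exists for all $\chi\in\widehat G$;
\item[(P3)] $\sigma(\{\chi\})=|a_\chi|^2$ for all $\chi\in\widehat G$.\exend
\end{itemize}
\end{definition}

The diffraction is unique, since polarisation determines the Fourier transform of each $|\widehat\varphi|^2\sigma$. We have $\|\mu_\alpha*\varphi\|_\alpha^2=(\gamma_\alpha*\varphi*\widetilde\varphi)(0)$. So, if $\gamma$ exists, then $\mu$ has the diffraction $\widehat\gamma$. Conversely, if $\mu$ has a diffraction and $\limsup_\alpha|\gamma_\alpha|(K)<\infty$ for all $K$, then $\gamma$ exists, by polarisation and density of the functions $\varphi*\widetilde\psi$. Fubini's theorem gives
\begin{equation}\label{eq:var}
|\gamma_\alpha|(K)\leq\frac1{|K|\,|A_\alpha|}\int_{A_\alpha+K}\big(|\mu|(x+K+K)\big)^2\dd x .
\end{equation}
Hence, for translation bounded measures, Definition~\ref{def:diff} is the usual one.

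\begin{definition}[Almost periodic measures]\label{def:ap}
A measure $\mu$ is \emph{mean almost periodic} if every $f=\mu*\varphi$, $\varphi\in\Cc(G)$, satisfies $\|f\|_\cA<\infty$ and the set $\{t:\|f-\tau_tf\|_\cA<\eps\}$ is relatively dense for all $\eps>0$. It is \emph{Besicovitch almost periodic} if every such $f$ is a $\|\cdot\|_\cA$-limit of trigonometric polynomials. It is \emph{Weyl almost periodic} if the same holds for the seminorm $\limsup_\alpha\sup_x\|1_{x+A_\alpha}f\|_\alpha$.\exend
\end{definition}

The last two notions are those of \cite{LSS} with exponent $2$. The first is the almost period condition studied by Doss and by Bertrandias for functions on $\RR$, see \cite{Ber}. For translation bounded measures it agrees with the notion in \cite[Sect.~3.1]{LSS}. For unbounded measures, \cite{LSS} also asks for approximability by bounded functions. Example~\ref{ex:exponent} shows that this requirement has to be omitted.

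We use Wiener's criterion in the following form, see \cite[Sect.~2.3]{LSS}. The spectral measure of a vector $v$ in a continuous unitary representation $(T_t)$ of $G$ is pure point if and only if all sets $\{t:\|v-T_tv\|<\eps\}$ are relatively dense. Taking $v=\widehat\varphi\in L^2(\sigma)$, we see that a diffraction $\sigma$ is pure point if and only if
\begin{equation}\label{eq:wiener}
\{t:q(\varphi-\tau_t\varphi)<\eps\}\text{ is relatively dense for all }\varphi\in\Cc(G),\ \eps>0 .
\end{equation}

\section{Besicovitch seminorms and the edge of a measure}\label{sec:edge}

In this section, we isolate the one consequence of translation boundedness that the characterizations need.

\subsection{Measures with negligible edge}
\begin{definition}[Edge]
The \emph{edge} of $\mu$ is given by
\[
e_\alpha(\varphi):=\mu_\alpha*\varphi-1_{A_\alpha}(\mu*\varphi),\qquad\varphi\in\Cc(G).
\]
It is \emph{negligible} if $\|e_\alpha(\varphi)\|_\alpha\to0$ for all $\varphi$.\exend
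\end{definition}

For $\supp\varphi\subseteq K$, we clearly have
\begin{equation}\label{eq:edge}
|e_\alpha(\varphi)(x)|\leq2\|\varphi\|_\infty\,|\mu|(x+K)\,1_{\partial^KA_\alpha}(x).
\end{equation}

\begin{lemma}[Approximation of finite samples]\label{lem:samples}
For any measure $\mu$ and any van Hove family, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $\mu$ has complete point spectrum.
\item[(ii)] For all $\varphi\in\Cc(G)$ and $\eps>0$, there is a trigonometric polynomial $Q$ with $\limsup_\alpha\|\mu_\alpha*\varphi-1_{A_\alpha}Q\|_\alpha<\eps$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $v_\alpha=\mu_\alpha*\varphi$. Under either assertion, $\limsup\|v_\alpha\|_\alpha<\infty$. As $v_\alpha$ vanishes outside $A_\alpha\cup\partial^KA_\alpha$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:fb}
c_\alpha(\chi):=\frac1{|A_\alpha|}\int_{A_\alpha}v_\alpha\overline\chi\dd x
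=\frac{\widehat\varphi(\chi)}{|A_\alpha|}\int_{A_\alpha}\overline\chi\dd\mu+o(1).
\end{equation}
Nontrivial characters have mean zero. So, for $Q=\sum b_\chi\chi$,
\[
\|v_\alpha-1_{A_\alpha}Q\|_\alpha^2=\|v_\alpha\|_\alpha^2-2\re\sum\overline{b_\chi}c_\alpha(\chi)+\sum|b_\chi|^2+o(1).
\]

(i)$\Longrightarrow$(ii): Take $b_\chi=a_\chi\widehat\varphi(\chi)$ on a finite set $F$ and $b_\chi=0$ elsewhere. The right hand side tends to $\sum_{\chi\notin F}|a_\chi\widehat\varphi(\chi)|^2$, which is small for large $F$.

(ii)$\Longrightarrow$(i): Choose polynomials whose errors tend to zero. Their coefficients form a Cauchy sequence in $\ell^2(\widehat G)$, with limit $b$. It follows that $\|v_\alpha\|_\alpha\to\|b\|_{\ell^2}$ and $c_\alpha(\chi)\to b_\chi$. Using \eqref{eq:fb} with $\widehat\varphi(\chi)\neq0$, we obtain (P2). Then $b_\chi=a_\chi\widehat\varphi(\chi)$ for every $\varphi$. Thus $\sum|a_\chi|^2\delta_\chi$ is locally finite and is the diffraction of $\mu$.
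\end{proof}

\begin{prop}[Characterizations for negligible edge]\label{prop:negl}
Let $\mu$ have negligible edge along a van Hove family.
\begin{itemize}
\item[(a)] If $\mu$ has a diffraction, this is pure point if and only if $\mu$ is mean almost periodic.
\item[(b)] $\mu$ has complete point spectrum if and only if it is Besicovitch almost periodic.
\end{itemize}
\end{prop}
\begin{proof}
In (a), we have $q(\varphi)=\|\mu*\varphi\|_\cA$ for all $\varphi$, and \eqref{eq:wiener} applies. Part (b) follows from Lemma~\ref{lem:samples}.
\end{proof}

By \eqref{eq:edge}, translation bounded measures have negligible edge. For them, the proposition consists of the first two main results of \cite{LSS}.

\subsection{Regular families}
\begin{definition}[Regular van Hove family]
A van Hove family is \emph{regular} if it has the following two properties.
\begin{itemize}
\item[(R1)] There is a $C_0$ such that, for every $K$ and all large $\alpha$, some $\alpha'\geq\alpha$ satisfies $A_\alpha+K\subseteq A_{\alpha'}$ and $|A_{\alpha'}|\leq C_0^2|A_\alpha|$.
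\item[(R2)] For every $K$ and $\eps>0$, there is a finitely supported probability measure $\omega$ with $\sup_x\omega(x+\partial^KA_\alpha)\leq\eps$ for all large $\alpha$.\exend
\end{itemize}
\end{definition}

\begin{example}[Convex bodies]\label{ex:convex}
For a convex body $\Omega$, the family $(R\Omega)_{R\geq1}$ is regular. So is $(R_n\Omega)$ if $R_n\uparrow\infty$ and $R_{n+1}/R_n$ is bounded. Property (R1) is clear. For (R2), let $\omega$ be uniform on $\{1,\dots,N\}^d$. By Steiner's formula, the $r$-neighbourhood of the boundary of a convex set meets a cube of side $N$ in volume $O_{r,d}(N^{d-1})$. Hence $\omega(x+\partial^K(R\Omega))=O(1/N)$, uniformly in $x$ and $R$.\exend
\end{example}

For a family $(f_\alpha)$ of locally square integrable functions, define
\[
\|(f_\alpha)\|_+:=\sup_K\limsup_\alpha\|1_{A_\alpha+K}f_\alpha\|_\alpha .
\]
This seminorm is translation invariant. We regard a single function as a constant family. Under (R1), we have
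\begin{equation}\label{eq:plus}
\|f\|_\cA\leq\|f\|_+\leq C_0\|f\|_\cA .
\end{equation}
In particular, $\|f-\tau_tf\|_\cA\leq(1+C_0)\|f-Q\|_\cA+\|Q-\tau_tQ\|_\infty$ for trigonometric polynomials $Q$. So, Besicovitch almost periodicity implies mean almost periodicity along regular families. Moreover, $\mu*\varphi=\mu_{\alpha'}*\varphi$ on $A_\alpha+K$ as soon as $A_\alpha+K-\supp\varphi\subseteq A_{\alpha'}$. Therefore, if $\mu$ has a diffraction, then
\begin{equation}\label{eq:dom}
\|\mu*\varphi\|_+\leq C_0\,q(\varphi)\qquad\text{and}\qquad\|(\mu_\alpha*\varphi)\|_+=q(\varphi).
\end{equation}

\begin{lemma}[Almost periods exclude concentration at the boundary]\label{lem:thin}
Let $\cA$ be regular and $\|(f_\alpha)\|_+<\infty$. Assume that
$T_\eps:=\{t:\|(f_\alpha-\tau_tf_\alpha)\|_+<\eps\}$ is relatively dense for all $\eps>0$. Then $\|1_{\partial^KA_\alpha}f_\alpha\|_\alpha\to0$ for every $K$.
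\end{lemma}
\begin{proof}
Let $T_\eps+L=G$, and take $\omega$ from (R2) for $K+L$ and $\eps^2$. Move each atom of $\omega$ into $T_\eps$ by an element of $L$, and call the result $\omega'$. Put $E=\partial^KA_\alpha$. Since $E+L\subseteq\partial^{K+L}A_\alpha$, we have $\sup_x\omega'(E-x)\leq\eps^2$ for large $\alpha$. Now,
\[
\int_E|f_\alpha|^2\dd x\leq2\int\!\!\int_E|f_\alpha-\tau_tf_\alpha|^2\dd x\dd\omega'(t)+2\int|f_\alpha(x)|^2\,\omega'(E-x)\dd x .
\]
The last integrand vanishes outside $A_\alpha+K-\supp\omega'$. Consequently,
\[
\limsup_\alpha\|1_Ef_\alpha\|_\alpha^2\leq2\eps^2\big(1+\|(f_\alpha)\|_+^2\big).\qedhere
\]
\end{proof}

\section{Mean and Besicovitch almost periodicity along regular families}\label{sec:regular}

We now show that pure point diffraction forces the edge to be negligible.

\begin{theorem}[Characterizations along regular families]\label{thm:regular}
Let $\cA$ be regular, and let $\mu$ be any measure.
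\begin{itemize}
\item[(a)] If $\mu$ has a diffraction, this is pure point if and only if $\mu$ is mean almost periodic and has negligible edge.
\item[(b)] $\mu$ has complete point spectrum if and only if it is Besicovitch almost periodic and has negligible edge.
\item[(c)] If $\mu$ is Besicovitch almost periodic and has a diffraction, then {\rm(P2)} and {\rm(P3)} hold, whatever the edge.
\end{itemize}
\end{theorem}
\begin{proof}
(a) and (b): By Proposition~\ref{prop:negl}, it suffices to show that a measure with pure point diffraction has negligible edge. By \eqref{eq:wiener} and \eqref{eq:dom}, Lemma~\ref{lem:thin} applies both to $\mu*\varphi$ and to $(\mu_\alpha*\varphi)$. The claim follows from
$|e_\alpha(\varphi)|\leq1_{\partial^KA_\alpha}(|\mu_\alpha*\varphi|+|\mu*\varphi|)$.

(c) Let $f=\mu*\varphi$ and $\supp\varphi\subseteq K$. By \eqref{eq:plus} and Lemma~\ref{lem:thin},
\begin{equation}\label{eq:thin}
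\|1_{\partial^LA_\alpha}f\|_\alpha\to0\qquad\text{for all }L .
\end{equation}
The functions $e_\alpha(\varphi)$ live on $\partial^KA_\alpha$ and satisfy $\limsup\|e_\alpha(\varphi)\|_\alpha<\infty$. So they are asymptotically orthogonal to $1_{A_\alpha}f$, and $\int|e_\alpha(\varphi)|\dd x=o(|A_\alpha|)$. As in Lemma~\ref{lem:samples}, the function $f$ has Fourier--Bohr coefficients and satisfies Parseval's identity. Integrating $\mu_\alpha*\varphi=1_{A_\alpha}f+e_\alpha(\varphi)$ against $\overline\chi$ shows that (P2) holds and that these coefficients are $a_\chi\widehat\varphi(\chi)$. With $\sigma_0:=\sum|a_\chi|^2\delta_\chi$, we get
\[
\lim_\alpha\|e_\alpha(\varphi)\|_\alpha^2=\int|\widehat\varphi|^2\dd(\sigma-\sigma_0).
\]
Applied to linear combinations of translates of $\varphi$, this gives $\sigma\geq\sigma_0$ by Bochner's theorem.

Fix $\chi$, take $\omega$ from (R2) for $K$ and $\eps$, and put $\psi=\int\overline{\chi(t)}\,\tau_{-t}\varphi\dd\omega(t)$. Then $\widehat\psi(\chi)=\widehat\varphi(\chi)$. The difference $e_\alpha(\tau_t\varphi)-\tau_te_\alpha(\varphi)=(1_{A_\alpha+t}-1_{A_\alpha})\tau_tf$ tends to zero in $\|\cdot\|_\alpha$ by \eqref{eq:thin}. Also,
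\[
\Big|\int\overline{\chi(t)}\,e_\alpha(\varphi)(x+t)\dd\omega(t)\Big|^2\leq\omega(\partial^KA_\alpha-x)\int|e_\alpha(\varphi)(x+t)|^2\dd\omega(t).
\]
Thus $|\widehat\varphi(\chi)|^2(\sigma-\sigma_0)(\{\chi\})\leq\lim\|e_\alpha(\psi)\|_\alpha^2\leq\eps\,q(\varphi)^2$, and (P3) follows.
\end{proof}

Call $\mu$ \emph{tame} if, for each $K$, there are $c\geq0$ and $\varphi_1,\dots,\varphi_k\in\Cc(G)$ with
\begin{equation}\label{eq:tame}
|\mu|(x+K)\leq c+\sum_l|(\mu*\varphi_l)(x)|\qquad\text{for all }x\in G .
\end{equation}
Translation bounded measures are tame. So are positive measures, as one sees by taking $\varphi_1\geq1_K$. Measures with uniformly discrete support are tame as well: choose $\varphi_l\geq0$ with $\sum\varphi_l\geq1_K$ and with supports so small that $|\mu*\varphi_l|=|\mu|*\varphi_l$.

\begin{coro}[Positive and other tame measures]\label{cor:tame}
Let $\cA$ be regular and $\mu$ tame. Then $\mu$ has a diffraction if and only if it has an autocorrelation, and both equivalences of Proposition~\ref{prop:negl} hold for $\mu$.
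\end{coro}
\begin{proof}
The first claim follows from \eqref{eq:var}, \eqref{eq:tame} and \eqref{eq:dom}. If $\mu$ is mean almost periodic, its edge is negligible by \eqref{eq:edge}, \eqref{eq:tame} and Lemma~\ref{lem:thin}. Now apply Theorem~\ref{thm:regular}.
\end{proof}

\section{Polyhedral families and characterization of pure point diffraction}\label{sec:poly}

For a general complex measure, the functions $\mu*\varphi$ give no control of $|\mu|$. In this section, we use the geometry of the windows instead.

By the structure theorem, $G=\RR^d\times H$, where $d\geq0$ and $H$ has a compact open subgroup $U$. Let $P=\{\rho<1\}\subseteq\RR^d$ be a bounded polytope, where $\rho=\max(\ell_1,\dots,\ell_m)$ with linear forms $\ell_l$. We also view $\rho$ and $\ell_l$ as functions on $G$.

\begin{definition}[Polyhedral family]
A regular van Hove family $(A_R)_{R\geq1}$ is \emph{polyhedral} if
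\[
A_R=RP\times B_n\qquad\text{for }2^n\leq R<2^{n+1},
\]
where each $B_n\subseteq H$ is a finite union of cosets of $U$. For $d=0$, the factor $RP$ is omitted.\exend
\end{definition}

On $\RR^d$, these are the families $(RP)_{R\geq1}$. Every $G$ admits a polyhedral family, by Proposition~\ref{prop:boxes}. The key estimate is the following.

\begin{prop}[Cutting along a moving polytope]\label{prop:key}
Let $\mu$ be any measure, $\varphi\in\Cc(G)$, and let $c>0$ satisfy $|\ell_l|\leq c$ on $\supp\varphi$ for all $l$. Put
\[
u_R:=(\mu|_{\{\rho<R\}})*\varphi-1_{\{\rho<R\}}(\mu*\varphi).
\]
Then $u_R(x)=0$ for $|R-\rho(x)|>c$. Moreover, for every compact $W\subseteq G$,
\[
\int_\RR\int_W|u_R(x)|^2\dd x\dd R\leq C\sup_{\chi\in\widehat G}\int_W|\mu*(\chi\varphi)|^2\dd x ,
\]
where $C$ depends only on $m$ and $c$.
\end{prop}
\begin{proof}
Only points $y$ with $|\ell_l(y)-\ell_l(x)|\leq c$ for all $l$ contribute to the convolutions at $x$. This gives the first claim.

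Denote the supremum by $M$. On the region $|R-\rho(x)|\leq c$, $x\in W$, the squared modulus of the second term of $u_R$ has integral at most $2cM$. For the first term, let
\[
J(x):=\{l:\ell_l(x)\geq\rho(x)-2c\}.
\]
On this region, the contributing $y$ satisfy $\ell_l(y)<R$ for $l\notin J(x)$, and $\ell_l(y)-R\in[-4c,2c]$ for $l\in J(x)$. Let $g$ be the $10c$-periodic function that equals $1$ on $[-5c,0)$ and $0$ on $[0,5c)$. Then, the first term equals $F_{J(x)}(R,x)$, where
\[
F_J(R,x):=\int\varphi(x-y)\prod_{l\in J}g(\ell_l(y)-R)\dd\mu(y).
\]
So it suffices to prove $\int_0^{10c}\int_W|F_J|^2\dd x\dd R\leq CM$ for each of the finitely many nonempty $J\subseteq\{1,\dots,m\}$.

First, replace $g$ by one of its Fej\'er means $\sum_kb_ke^{\im\kappa ks}$, where $\kappa=\pi/(5c)$. Its coefficients satisfy $|b_k|\leq w(k):=(1+|k|)^{-1}$. For $\mathbf k\in\ZZ^J$, consider the character $\chi_{\mathbf k}=\exp(\im\kappa\sum_lk_l\ell_l)$. Then $F_J$ becomes the finite sum
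\[
\sum_{n\in\ZZ}e^{-\im\kappa nR}\sum_{\mathbf k:\,\sum k_l=n}\Big(\prod_{l\in J}b_{k_l}\Big)\big((\chi_{\mathbf k}\mu)*\varphi\big)(x).
\]
Note that $|(\chi\mu)*\varphi|=|\mu*(\overline\chi\varphi)|$. By Parseval's identity in $R$ and Minkowski's inequality in $L^2(W)$, the double integral is at most
\[
10c\,M\,\|w^{*j}\|_{\ell^2}^2,\qquad j=|J| .
\]
Young's inequality gives $\|w^{*j}\|_{\ell^2}\leq\|w\|_{\ell^p}^j$ with $p=2j/(2j-1)$. This is finite because $p>1$.

The Fej\'er means converge boundedly to $g$ outside $5c\ZZ$. For all but countably many $R$, the sets $\{\ell_l\in R+5c\ZZ\}$ are $|\mu|$-null. For these $R$, the approximations converge to $F_J(R,x)$ at every $x$. Fatou's lemma completes the proof.
\end{proof}

\begin{theorem}[Characterization of pure point diffraction]\label{thm:main}
Let $\cA$ be polyhedral, and let $\mu$ be any measure that has a diffraction $\sigma$ along $\cA$.
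\begin{itemize}
\item[(a)] $\sigma$ is pure point if and only if $\mu$ is mean almost periodic.
\item[(b)] $\mu$ has complete point spectrum if and only if it is Besicovitch almost periodic.
\end{itemize}
\end{theorem}
\begin{proof}
The `only if' parts are contained in Theorem~\ref{thm:regular}. Let $\mu$ be mean almost periodic. We claim that
\begin{equation}\label{eq:average}
2^{-n}\int_{2^n}^{2^{n+1}}\|e_R(\varphi)\|_R^2\dd R\longrightarrow0\qquad\text{for all }\varphi\in\Cc(G).
\end{equation}
By linearity, we may assume $\supp\varphi\subseteq\RR^d\times(z+U)$ for some $z\in H$. As $B_n$ is a union of cosets of $U$, we have
\begin{equation}\label{eq:split}
e_R(\varphi)=1_{\RR^d\times(B_n+z)}\,u_R+(1_{A_R+z}-1_{A_R})(\mu*\varphi)
\end{equation}
for $2^n\leq R<2^{n+1}$, with $u_R=0$ if $d=0$. The second term tends to zero in $\|\cdot\|_R$ by Lemma~\ref{lem:thin}. The first is supported in the compact set
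\[
W_n:=(2^{n+1}+c)\overline P\times(B_n+z),
\]
which lies in $A_{2^{n+1}-1}+K$ for a fixed $K$. Consider the bounded operators
\[
\psi\longmapsto|A_{2^n}|^{-1/2}\,1_{W_n}(\mu*\psi)
\]
from the Banach space of continuous functions vanishing outside $\supp\varphi$ to $L^2(G)$. They are pointwise bounded, since $\|\mu*\psi\|_+<\infty$. By the Banach--Steinhaus theorem, they are uniformly bounded. All functions $\chi\varphi$ belong to this space and have the same norm. Hence, Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:bounded}
\sup_n\int_{2^n}^{2^{n+1}}\|1_{W_n}u_R\|_R^2\dd R<\infty ,
\end{equation}
and \eqref{eq:average} follows.

In particular, $\|e_R(\varphi)\|_R\to0$ along some sequence $R\to\infty$. Since $\|\mu_R*\varphi\|_R$ converges to $q(\varphi)$, we obtain $q(\varphi)\leq\|\mu*\varphi\|_\cA$. Applied to $\varphi-\tau_t\varphi$, this proves \eqref{eq:wiener} and thus (a).

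If $\mu$ is Besicovitch almost periodic, then it is mean almost periodic, so $\sigma$ is pure point. By Theorem~\ref{thm:regular}(a), the edge is negligible. Theorem~\ref{thm:regular}(b) now gives (b).
\end{proof}

In Euclidean space, the estimate identifies Hof's diffraction with the one defined through means, for every spectral type.

\begin{coro}[Diffraction via means]
If $\mu$ has a diffraction $\sigma$ along $(RP)_{R\geq1}$, then
\[
\lim_{R\to\infty}\frac1{|RP|}\int_{RP}|\mu*\varphi|^2\dd x=\int|\widehat\varphi|^2\dd\sigma\qquad\text{for all }\varphi\in\Cc(\RR^d).
\]
\end{coro}
\begin{proof}
Here $e_R(\varphi)=u_R$. The proof of \eqref{eq:bounded} used only $\|\mu*\psi\|_+<\infty$, which holds by \eqref{eq:dom}. So, for large $R$, there is an $R'\in[R-\sqrt R,R]$ with $\|e_{R'}(\varphi)\|_{R'}^2=O(R^{-1/2})$. The claim follows from
\[
\|\mu_{R'}*\varphi-e_{R'}(\varphi)\|_{L^2}^2\leq\int_{RP}|\mu*\varphi|^2\dd x\leq\|\mu_{R+c}*\varphi\|_{L^2}^2.\qedhere
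\]
\end{proof}

\section{Weyl almost periodicity and unavoidability of translation boundedness}

By Result~3 of \cite{LSS}, a translation bounded measure has complete point spectrum along every van Hove sequence if and only if it is Weyl almost periodic. Here, the standing hypothesis turns out to be a consequence.

\begin{theorem}[Uniform complete point spectrum]\label{thm:weyl}
For any measure $\mu$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $\mu$ has complete point spectrum along every van Hove sequence.
\item[(ii)] $\mu$ is translation bounded and Weyl almost periodic.
\end{itemize}
For tame $\mu$, translation boundedness can be omitted from {\rm(ii)}.
\end{theorem}
\begin{proof}
For the equivalence, it remains to show that (i) fails if $\mu$ is not translation bounded. In this case $G$ is not compact, so a van Hove sequence $(A_n)$ satisfies $|A_n|\to\infty$. There are $t_n\in G$ and compact sets $E_n\subseteq t_n+K$ with $|\mu(E_n)|\geq n|A_n|$. For large $n$, we have $A_n\not\subseteq\partial^KA_n$, so some translate $A_n'$ of $A_n$ contains $t_n+K$. Since
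\[
\partial^L(A_n'\setminus E_n)\subseteq\partial^LA_n'\cup(t_n+K+L),
\]
both $(A_n')$ and $(A_n'\setminus E_n)$ are van Hove sequences. Along at least one of them, (P2) fails for the trivial character.

If $\mu$ is Weyl almost periodic, then $\sup_x\int_{x+K}|\mu*\varphi|^2\dd y<\infty$ for every $\varphi$. We have $|\mu|(x+K)\leq|\mu|(y+K+K)$ for $y\in x+K$. For tame $\mu$, averaging over $y$ and using \eqref{eq:tame} for $K+K$ gives translation boundedness.
\end{proof}

\section{Curved windows and further counterexamples}\label{sec:counter}

\subsection{Unavoidability of polytopes}
For a measure $\beta$ on $\RR^d$, let $\beta_r$ be its image under $x\mapsto rx$. The next proof uses the method of Salem and Zygmund \cite{SZ}.

\begin{lemma}[Cancellation between dilates]\label{lem:signs}
Let $\beta$ be a compactly supported probability measure with
\begin{equation}\label{eq:decay}
|\widehat\beta(\xi)|+|\nabla\widehat\beta(\xi)|=O\big((1+|\xi|)^{-1/2}\big).
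\end{equation}
For $n\geq1$ and $\eta>0$, there are $n=r_0<\dots<r_N=n+1$ and signs $\eps_k$ such that the Fourier transforms of all partial sums $\sum_{k<m}\eps_k(\beta_{r_k}-\beta_{r_{k+1}})$, $m\leq N$, are bounded in modulus by $\eta$.
\end{lemma}
\begin{proof}
Constants may depend on $\beta$ and $n$. Fix a large $j_0$. Since $\sum1/(j\log j)$ diverges, we can divide $[n,n+1]$ into finitely many consecutive blocks $j=j_0,j_0+1,\dots$, where block $j$ consists of at most $2^j/(j\log j)$ intervals of length at most $2^{-j}$. For an interval $[r_k,r_{k+1}]$ of block $j$, \eqref{eq:decay} gives
\[
|\widehat\beta(r_k\xi)-\widehat\beta(r_{k+1}\xi)|\leq C\min\big(2^{-j}|\xi|^{1/2},|\xi|^{-1/2}\big)=C2^{-j/2}\theta(2^{-j}|\xi|),
\]
where $\theta(s)=\min(s,1/s)^{1/2}$.

Choose the signs in block $j$ independently at random, and let $X$ be the Fourier transform of a partial sum within this block. By Hoeffding's inequality,
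\[
\mathbb P\Big(|X(\xi)|>Ct\,(j\log j)^{-1/2}\theta(2^{-j}|\xi|)\Big)\leq4e^{-t^2/4}.
\]
There are at most $2^j$ such sums, and the ball $|\xi|\leq2^{4j}$ has a $2^{-3j}$-net of $O(2^{7dj})$ points. Taking $t$ to be a large multiple of $\sqrt j$, we find signs for which none of these events occurs on the net. Each $X$ has Lipschitz constant $O(2^j)$, and $\theta$ is H\"older continuous of order $1/2$. Therefore,
\[
|X(\xi)|\leq C'(\log j)^{-1/2}\theta(2^{-j}|\xi|)+C'2^{-j}
\]
for $|\xi|\leq2^{4j}$. For larger $\xi$, this bound holds by the triangle inequality. Finally, $\sum_j\theta(2^{-j}s)$ is bounded in $s$. Summing over the blocks gives the bound $O((\log j_0)^{-1/2})$, which is below $\eta$ for large $j_0$.
\end{proof}

We say that $\partial\Omega$ is \emph{piecewise $C^2$} if it is the closure of a union of finitely many connected, relatively open $C^2$ hypersurfaces.

\begin{theorem}[Only polytopes]\label{thm:curved}
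Let $\Omega$ be a convex body with piecewise $C^2$ boundary, and let $\cA=(R\Omega)_{R\geq1}$. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $\Omega$ is a polytope.
\item[(ii)] Every mean almost periodic measure with a diffraction has pure point diffraction.
\item[(iii)] Every Besicovitch almost periodic measure with a diffraction has complete point spectrum.
\end{itemize}
If they fail, there is a real measure $\mu$ with $\mu*\varphi\in L^2(\RR^d)$ for all $\varphi\in\Cc(\RR^d)$ whose diffraction is Lebesgue measure.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, (i) implies (ii) and (iii). A measure as in the last sentence has $\|\mu*\varphi\|_\cA=0$ for all $\varphi$, so it violates (ii) and (iii). It remains to construct one when $\Omega$ is not a polytope.

In this case, some piece of $\partial\Omega$ is not flat. After a rotation, a part of it is a graph $x_d=h(x')$ over a cube on which $|\partial_1^2h|$ is bounded below. Let $\beta^{(n)}$ be the lift to this graph of a smooth probability density, chosen such that $\supp\beta^{(n)}$ has diameter at most $n^{-2}$. Then $\beta^{(n)}$ satisfies \eqref{eq:decay}. Indeed, the integrals in question have compactly supported $C^1$ amplitudes and the phase $\xi'\cdot x'+\xi_dh(x')$. Fix a small $\delta>0$. For $|\xi_d|\geq\delta|\xi|$, van der Corput's second derivative test in $x_1$ gives $O(|\xi|^{-1/2})$. Otherwise, one partial derivative of the phase has size comparable to $|\xi|$, and integration by parts gives $O(|\xi|^{-1})$.

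Apply Lemma~\ref{lem:signs} to $\beta^{(n)}$ on $[n,n+1]$ with $\eta=2^{-n}|n\Omega|^{-1/2}$, and form the locally finite sum
\[
\mu:=\sum_{n\geq1}|n\Omega|^{1/2}\sum_k\eps_{n,k}\Big(\beta^{(n)}_{r_{n,k}}-\beta^{(n)}_{r_{n,k+1}}\Big).
\]
The measure $\beta_r^{(n)}$ lives on $r\,\partial\Omega$. So, for $r_{n,k}<R\leq r_{n,k+1}$, exactly one of the differences is cut in two, and
\[
\mu_R=S_R+\eps_{n,k}|n\Omega|^{1/2}\beta^{(n)}_{r_{n,k}}\qquad\text{with}\quad|\widehat{S_R}|\leq1 .
\]
Thus $\|S_R*\varphi\|_{L^2}\leq\|\varphi\|_{L^2}$. On any compact set, $\mu*\varphi=S_R*\varphi$ for large $R$, so $\mu*\varphi\in L^2$. The probability measures $\beta^{(n)}_{r_{n,k}}$ have supports of diameter $O(1/n)$, and $|n\Omega|/|R\Omega|\to1$. Hence $\|\mu_R*\varphi\|_R\to\|\varphi\|_{L^2}$, and Plancherel's theorem identifies the diffraction.
\end{proof}

\subsection{Balls}
We now give a counterexample whose finite volume autocorrelations converge vaguely.

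\begin{theorem}[Failure for the natural autocorrelation]\label{thm:ball}
Let $d\geq3$, and let $A_R$ be the ball of radius $R$ around $0$. There is a measure $\mu$ with smooth density such that $\|\mu*\varphi\|_\cA=0$ for all $\varphi\in\Cc(\RR^d)$, while the autocorrelation of $\mu$ exists and equals $c|x|^{-1}\dd x$ with $c>0$. Thus, $\mu$ is Besicovitch almost periodic and its diffraction is a positive multiple of $|\xi|^{1-d}\dd\xi$.
\end{theorem}
\begin{proof}
Let $\beta$ be the uniform probability measure on the unit sphere. Choose a smooth real function $W$ that vanishes for $r\leq1$ and equals $r^{d-1/2}$ for large $r$. Put
\[
\Theta(r):=\exp(\im e^r),\qquad\mu:=\int_0^\infty W(r)\Theta'(r)\beta_r\dd r .
\]
By the law of cosines, $\beta_a*\beta_b$ lives on $|a-b|<u<a+b$, where $u=|x|$, and has there the density
\begin{equation}\label{eq:spheres}
c_d(abu)^{2-d}\Big[\big(u^2-(a-b)^2\big)\big((a+b)^2-u^2\big)\Big]^{(d-3)/2}.
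\end{equation}

\emph{Step 1: Smooth test functions.} Let $\varphi\in\Cc^\infty(\RR^d)$. The $L^2$-valued function $V(r)=W(r)\beta_r*\varphi$ and its derivatives grow at most polynomially. We have
\[
\mu_R*\varphi=\Theta(R)V(R)-\int_0^R\Theta(r)V'(r)\dd r .
\]
Since $\Theta=-\im e^{-r}\Theta'$, a second integration by parts shows that the last integral is bounded in $L^2$, uniformly in $R$. On any compact set, $V(R)$ vanishes for large $R$, so $\mu*\varphi\in L^2$. By \eqref{eq:spheres}, the measures $|A_R|^{-1}W(R)^2\beta_R*\beta_R$ converge vaguely to $\gamma:=c|x|^{-1}\dd x$ for some $c>0$. Hence $(\gamma_R*\varphi*\widetilde\varphi)(0)\to(\gamma*\varphi*\widetilde\varphi)(0)$.

\emph{Step 2: The $\gamma_R$ have locally bounded variation.} Fix $\Lambda\geq1$, and consider $\Gamma_R:=\mu_R*\widetilde{\mu_R}$ on $|x|\leq\Lambda$. Changing $W$ on a bounded set changes $\Gamma_R$ there by a measure that is independent of $R$ for large $R$. So we may assume $W(r)=0$ for $r\leq2\Lambda$. We use \eqref{eq:spheres} with $s=\max(a,b)$ and $v=|a-b|$. The density of $\Gamma_R$ at $|x|=u\leq\Lambda$ is then
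\[
\Gamma_R(x)=\frac2u\int_0^R\!\!\int_0^um(v)\,Q(s,v)\,\re\big(\Theta'(s)\overline{\Theta'(s-v)}\big)\dd v\dd s ,
\]
where $m(v)=(1-v^2/u^2)^{(d-3)/2}$ and
\[
Q(s,v)=c_dW(s)W(s-v)\big(s(s-v)\big)^{2-d}\big((2s-v)^2-u^2\big)^{(d-3)/2}.
\]
Here $Q=0$ for $s\leq2\Lambda$, and $|\partial_s^j\partial_v^kQ|\leq Cs^{d-j-k}$ for $j,k\in\{0,1\}$, uniformly in $0\leq v\leq u\leq\Lambda$. With $\vartheta=1-e^{-v}$, we have
\[
\re\big(\Theta'(s)\overline{\Theta'(s-v)}\big)=e^{2s-v}\cos(e^s\vartheta)=\partial_v\partial_sZ,\qquad Z:=\frac{1-\cos(e^s\vartheta)}\vartheta .
\]
Note that $0\leq Z\leq C\min(1/v,e^s)$ and that $\partial_sZ=e^s\sin(e^s\vartheta)$ vanishes at $v=0$.

Extend $m$ by zero for $v\geq u$, and let $\nu=-\mathrm dm$. For $d=3$, we have $\nu=\delta_u$. For $d>3$, the measure $\nu$ has the density $(d-3)vu^{-2}(1-v^2/u^2)^{(d-5)/2}$ on $(0,u)$. In both cases, $\int v^{-1}\dd\nu\leq C/u$. Integration by parts in $v$ gives
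\[
\frac u2\,\Gamma_R(x)=\int\!\!\int_0^RQ\,\partial_sZ\dd s\dd\nu(v)-\int_0^um(v)\int_0^R\partial_vQ\,\partial_sZ\dd s\dd v .
\]
Integrating by parts in $s$, we arrive at
\[
u\,|\Gamma_R(x)|\leq CR^d\int\frac{\dd\nu(v)}v+CR^{d-1}\int_0^\Lambda\min(1/v,e^R)\dd v\leq\frac{C'R^d}u .
\]
As $|x|^{-2}$ is locally integrable for $d\geq3$, this proves Step~2.

\emph{Step 3: Conclusion.} By the two steps, polarisation and density, $\gamma_R\to\gamma$ vaguely. For $\varphi\in\Cc(\RR^d)$ and smooth $\psi\in\Cc(\RR^d)$, Step~1 and \eqref{eq:dom} give $\|\mu*\varphi\|_\cA\leq C_0\,q(\varphi-\psi)$. Since $\gamma$ is a measure, the right hand side can be made arbitrarily small.
\end{proof}

\subsection{The remaining assumptions}
We close with three examples on $\RR$.

\begin{example}[The dilation parameter must be real]
Let $u_j=2^j(1_{(-2^{-j},0)}-1_{(0,2^{-j})})$. This function has mean zero, total variation $4\cdot2^j$, and $\int|xu_j|\dd x=2^{-j}$. Hence $\|u_j*\widetilde{u_k}\|_{L^1}\leq4\cdot2^{-|j-k|}$. Split $\{2,3,\dots\}$ into consecutive blocks $I_n$ of $n^3$ integers, and put
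\[
S_N:=\sum_{n\leq N}\sqrt{2n}\,n^{-3}\sum_{j\in I_n}\tau_nu_j,\qquad\mu:=\lim_{N\to\infty}S_N\dd x .
\]
Then $\|S_N*\widetilde{S_N}\|_{L^1}\leq24\sum n^{-2}$. So the $\widehat{S_N}$ are uniformly bounded, and $\mu*\varphi\in L^2$ for all $\varphi$.

The restriction of $\mu$ to $(-n,n)$ is $S_{n-1}+\sqrt{2n}\,\pi_n$, with a probability measure $\pi_n$ on $[n-2^{-n},n]$. The cross terms $(2n)^{-1/2}S_{n-1}*\widetilde{\pi_n}$ have locally bounded variation and tend to zero on each $\varphi*\widetilde\psi$. Thus, along $((-n,n))_{n\in\NN}$, the Besicovitch almost periodic measure $\mu$ has the autocorrelation $\delta_0$. Along half-integer radii, its autocorrelation is $0$. So $\mu$ has no diffraction along $((-R,R))_{R\geq1}$, which shows that its existence must be assumed in Theorem~\ref{thm:main}(b).\exend
\end{example}

\begin{example}[Property (R1) cannot be dropped]
Let $R_n=2^{n^2}$, $A_n=(-R_n,R_n)$ and $\mu=\sum\sqrt{nR_n}\,\delta_{R_n}$. Then $\mu(A_n)=o(|A_n|^{1/2})$, so $\mu$ has complete point spectrum with $\gamma=0$. But $\|\mu*\varphi\|_\cA=\infty$ whenever $\varphi(0)\neq0$. Hence Corollary~\ref{cor:tame} fails for general van Hove sequences.\exend
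\end{example}

\begin{example}[The choice of Definition~\ref{def:ap}]\label{ex:exponent}
Mean $p$-almost periodicity in \cite{LSS} requires each $\mu*\varphi$ to be a limit of bounded uniformly continuous functions in the Besicovitch $p$-seminorm. For no $p$ does this notion characterize pure point diffraction of positive measures along $((-R,R))_{R\geq1}$.

Indeed, $\mu=\sum_{k\geq1}\sqrt k\,\delta_{k^2}$ has the autocorrelation $\delta_0/4$, although all $\mu*\varphi$ have $p$-seminorm zero for $p<2$. On the other hand, $\mu=\sum_{k\geq1}\sqrt k\,1_{[k^3,k^3+k]}\dd x$ has the diffraction $\delta_0/6$. For $\int\varphi\neq0$, the function $\mu*\varphi$ has positive $2$-seminorm and lives on a set of density zero. So it is not a limit of bounded functions for any $p\geq2$.\exend
\end{example}

\appendix
\section{Polyhedral families on general groups}

\begin{prop}\label{prop:boxes}
Every $\sigma$-compact locally compact Abelian group admits a polyhedral family.
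\end{prop}
\begin{proof}
Let $g_1,g_2,\dots$ run through all elements of the countable group $H/U$. Put $l_{n,k}=\max(n-2^k,0)$ and
\[
D_n:=\Big\{\sum_km_kg_k:m_k\in\ZZ,\ |m_k|\leq l_{n,k}\Big\}.
\]
In each sequence $m\mapsto1_{D_n}(x+mg_k)$, every maximal run of ones has length at least $2l_{n,k}+1$. Writing $\Delta_{n,k}=D_n\triangle(D_n+g_k)$, we obtain three facts.
\begin{itemize}
\item[(1)] $|\Delta_{n,k}|\leq2|D_n|/(2l_{n,k}+1)$.
\item[(2)] Raising $l_{n,k}$ by one multiplies the cardinality by at most $1+2/(2l_{n,k}+1)$, whatever the other parameters are.
\item[(3)] Among $N\leq l_{n,k}$ consecutive values of $m$, at most two satisfy $x+mg_k\in\Delta_{n,k}$.
\end{itemize}
Let $F=\{g_k:k\in I\}$, with $I$ finite, be symmetric and contain $0$. Then $\partial^FD_n\subseteq\bigcup_{k\in I}\Delta_{n,k}$, so $(D_n)$ is van Hove by (1). For large $n$, we have $D_n+F\subseteq D_{n+1}$. By (2),
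\[
\frac{|D_{n+1}|}{|D_n|}\leq\prod_{2^k\leq n}\Big(1+\frac2{2(n-2^k)+1}\Big)\leq3\,(1+2/n)^{\log_2n},
\]
which is bounded. This is (R1). Let $\omega$ be the law of $\sum_{k\in I}m_kg_k$, where the $m_k$ are independent and uniform on $\{1,\dots,N\}$. By (3), $\omega(x+\partial^FD_n)\leq2|I|/N$ for large $n$. This is (R2).

Hence, the preimages $B_n$ of the $D_n$ form a regular van Hove sequence in $H$. Define $A_R=RP\times B_n$ for $2^n\leq R<2^{n+1}$. This family satisfies (R1) with $R'=2R$. Finally,
\[
\partial^{K\times L}(A\times B)\subseteq\big(\partial^KA\times(B+L)\big)\cup\big((A+K)\times\partial^LB\big).
\]
Together with Example~\ref{ex:convex}, this gives the van Hove property and, by taking products of the measures $\omega$, also (R2).
\end{proof}

\begin{thebibliography}{LSS}
\bibitem[AS]{AS} J.~Antezana and L.~Scazzola, \emph{Diffraction of randomly perturbed atomic measures}, arXiv:2611.37253.
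\bibitem[BM]{BM} M.~Baake and R.~V.~Moody, \emph{Weighted Dirac combs with pure point diffraction}, J. Reine Angew. Math. \textbf{573} (2004), 61--94.
\bibitem[Ber]{Ber} J.-P.~Bertrandias, \emph{Espaces de fonctions born\'ees et continues en moyenne asymptotique d'ordre $p$}, M\'em. Soc. Math. France \textbf{5} (1966).
\bibitem[Gou]{Gou} J.-B.~Gou\'er\'e, \emph{Quasicrystals and almost periodicity}, Commun. Math. Phys. \textbf{255} (2005), 655--681.
\bibitem[Hof]{Hof} A.~Hof, \emph{On diffraction by aperiodic structures}, Commun. Math. Phys. \textbf{169} (1995), 25--43.
\bibitem[Leb]{Leb} V.~Lebedev, \emph{Estimates in Beurling--Helson type theorems. Multidimensional case}, arXiv:1201.0403.
\bibitem[LSS]{LSS} D.~Lenz, T.~Spindeler and N.~Strungaru, \emph{Pure point diffraction and mean, Besicovitch and Weyl almost periodicity}, arXiv:2006.10821.
\bibitem[LS]{LS} D.~Lenz and N.~Strungaru, \emph{Pure point spectrum for measure dynamical systems on locally compact Abelian groups}, J. Math. Pures Appl. \textbf{92} (2009), 323--341.
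\bibitem[Maz]{Maz} J.~Maz\'a\v{c}, \emph{Diffraction of crystalline measures}, arXiv:2612.36659.
\bibitem[SZ]{SZ} R.~Salem and A.~Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. \textbf{91} (1954), 245--301.
\bibitem[ST]{ST} N.~Strungaru and V.~Terauds, \emph{Diffraction theory and almost periodic distributions}, arXiv:1603.04796.
\end{thebibliography}

\end{document}
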